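\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Laplacian Renormalization of Binary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Renormalizing a network takes two steps: nodes are merged into super-nodes, and links are adjusted so that the large-scale behavior is unchanged. Existing guarantees for the second step give each link its own weight. This work shows that one global constant suffices for every connected binary network. We first give a procedure that only copies, contracts and deletes links. It reduces a network with $N$ nodes to $N/b$ identical links and preserves the Gaussian correlation function exactly on average. With probability at least $1/2$, a single output has relative error $O((b^2\lambda\ln^3N)^{1/4})$ on every slow Laplacian mode $\lambda$. We then prove that every sparse network has a binary replica, with exactly $b$ nodes per super-node, that also reproduces the degree distribution, degree-degree correlation and clustering up to any fixed degree. In both cases the shortest time scale retained is optimal up to logarithms.
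\end{abstract}

\noindent\textbf{Keywords:} complex networks, renormalization, network Laplacian, effective resistance

\section{Introduction}

Many networks are too large to be studied directly, and it is useful to replace them with smaller ones that behave in the same way. The renormalization group suggests how to do it: group the degrees of freedom, then change the couplings to make up for what was removed. On a homogeneous lattice, symmetry leaves few couplings to change. In a complex network each region may call for a different correction. If the small network must again be binary, there are no link weights to absorb these corrections.

Early schemes grouped nodes by box covering \cite{song} or by the slow modes of a random walk \cite{gfeller}. Garc\'ia-P\'erez et al.\ \cite{garcia} used a hidden geometry and pruned links to obtain binary replicas, relying on a geometric model of the network. Villegas et al.\ \cite{villegas} based the grouping on diffusion, and later work rescaled the links \cite{schmidt} or selected them by their response times \cite{you} (for a review, see \cite{review}). Loures, Piovesana and Brum \cite{loures} identified the correlation function of a Gaussian field with the pseudo-inverse of the Laplacian and paired the most correlated nodes. They found numerically that the degree distribution, degree-degree correlation and clustering are roughly self-similar in most of their examples, though not in a power grid. They left open how to renormalize the links while keeping the network binary.

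Rigorous results are available for weighted reductions. Loukas \cite{loukas} bounded the spectral error of a coarsening by the costs of its steps, and Fornace and Lindsey \cite{fornace} gave error bounds for compressed Markov chains. Closest to our work, Li and Schild \cite{li} proved that the pseudo-inverse can be preserved within $1\pm\varepsilon$ on a given $d$-dimensional subspace, with $O(d\log d/\varepsilon^2)$ links, by random contraction, deletion and reweighting. Bravo-Hermsdorff and Gunderson \cite{bravo} used the same operations to preserve it on average. These results do not control the weights. Imitating a link of weight $w$ takes at least $\max(w,1/w)$ unit links, so they give no bound on the size of a binary reduction.

In this work we remove the weights. To our knowledge, these are the first binary reductions with a guarantee on the correlation function for all networks. The first is accurate at all large scales at once, with an error that vanishes in the infrared. The second has the format used in \cite{loures} and also passes the three tests used there.

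Section \ref{sec:method} sets up the problem and describes the procedure. Section \ref{sec:results} states the results and their limits, and section \ref{sec:concl} concludes. The proofs are in the appendices.

\section{Laplacian approach for the renormalization of binary networks}
\label{sec:method}

Let $G$ be a connected binary network, that is, a simple unweighted graph, with $N\ge2$ nodes and Laplacian $L$. As in \cite{loures}, we consider the Hamiltonian $\mathcal H=\frac12\phi^T(L+r_0)\phi$. For $r_0=0$, with the uniform mode removed, the correlation matrix is the pseudo-inverse $C=L^+$. We regard it as an operator on the space $X$ of vectors whose entries sum to zero. For $x\in X$, the number $x^TCx$ is the variance of $\sum_ix_i\phi_i$. It is also the least energy of a flow with sources $x$. We use standard facts on electrical networks \cite{lyonsperes} throughout.

A \emph{renormalization} of $G$ consists of a connected network $G'$, a map $\pi$ from the nodes of $G$ to those of $G'$, and one number $\zeta>0$. Every link of $G'$ has the same coupling $1/\zeta$. Let $L'$ be the unweighted Laplacian of $G'$, where parallel links, if any, are counted separately. Let $P_{iv}=1$ if $\pi(i)=v$ and $P_{iv}=0$ otherwise, and let $Q$ be the orthogonal projection onto $X$. The renormalized correlation matrix is
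\begin{equation}
C'=\zeta\,QPL'^+P^TQ .
\end{equation}
We call the renormalization \emph{$(\varepsilon,s)$-faithful} if
\begin{equation}\label{eq:faith}
|x^T(C'-C)x|\le\varepsilon\,\big(x^TCx+s|x|^2\big)\qquad\text{for all }x\in X .
\end{equation}

The parameter $s$ is a cutoff: observables with $x^TCx\ge s|x|^2$ keep their variance within a factor $1\pm2\varepsilon$. The ordered eigenvalues $c_i$ of $C$ are the relaxation times of diffusion on $G$. By the min-max principle, those of $C'$ satisfy
\begin{equation}\label{eq:eig}
|c_i'-c_i|\le\varepsilon(c_i+s)\qquad\text{for all }i .
\end{equation}
Thus slow modes are neither lost nor created.

We now look for operations that preserve $C'$ without using weights. Let $H$ be an intermediate network with $n$ super-nodes, $m$ links, Laplacian $L_H$ and correlation matrix $C_H$, defined like $C'$. For a link $e=uv$, put
\[
\chi_e=\delta_u-\delta_v,\qquad g_e=L_H^+\chi_e,\qquad R_e=\chi_e^Tg_e,\qquad y_e=\sqrt\zeta\,QPg_e .
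\]
Here $R_e$ is the effective resistance across $e$. Contracting $e$, or deleting it when $R_e<1$, changes the correlation matrix by
\begin{equation}\label{eq:jump}
-\frac{y_ey_e^T}{R_e}\qquad\text{or}\qquad+\frac{y_ey_e^T}{1-R_e},
\end{equation}
respectively. If we contract with probability $R_e$ and delete otherwise, the mean change is zero. This observation is the basis of \cite{li,bravo}. Since $\sum_e\chi_e\chi_e^T=L_H$, we also have
\begin{equation}\label{eq:sums}
\sum_eR_e=n-1,\qquad\sum_ey_ey_e^T=C_H .
\end{equation}

The changes in \eqref{eq:jump} can be large when $R_e$ is close to $0$ or $1$, and this is why earlier methods reweight. We deal with the two cases differently. To have enough links with $R_e\le1/2$, we begin by replacing each link with many parallel copies. To handle small $R_e$, we select links whose ends are quickly mixed by diffusion.

Let $\mu_v$ be the number of original nodes in the super-node $v$, and put $D=\mathrm{diag}(\mu)$ and $A=D^{-1}L_H/\zeta$. Let $p_t(u,z)$ be the entries of the stochastic matrix $e^{-tA}$. The \emph{mixing time of the link} $e=uv$ is
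\begin{equation}
a_e=\int_0^\infty d_e(t)^2\,dt,\qquad d_e(t)=\frac12\sum_z|p_t(u,z)-p_t(v,z)| .
\end{equation}
A different response time is used to rank links in \cite{you}. The advantage of $a_e$ is that two bounds hold in every network (details in Appendix \ref{app:a}):
\begin{align}
\sum_ea_e&\le\tfrac14\,\zeta N\ln N,\label{eq:entropy}\\
y_e^T(C_H+s)^{-1}y_e&\le R_e\sqrt{a_e/(2s)}\qquad\text{for all }s>0.\label{eq:small}
\end{align}
The factor $R_e$ in \eqref{eq:small} cancels the denominator in \eqref{eq:jump}. The size of a contraction is therefore controlled by $a_e$, however small $R_e$ is.

Given an integer $1\le b\le N$, the procedure is the following.
\begin{enumerate}
\item Put $\zeta=256\,b$ and replace each link of $G$ by $\zeta$ parallel links. At this point $C_H=C$.
\item If $m\le N/b$ or $m<4n$, stop and return $G'=H$.
\item Call a link \emph{admissible} if $R_e\le1/2$ and $a_e\le\zeta N\ln N/m$. Choose an admissible link $e$ uniformly at random.
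\item With probability $R_e$, contract $e$ and discard the self-loops. Otherwise delete $e$. Go back to step 2.
\end{enumerate}
In step 3, fewer than $2n\le m/2$ links fail the first condition, by \eqref{eq:sums}. At most $m/4$ fail the second, by \eqref{eq:entropy}. Hence at least $m/4$ links are admissible. Bridges have $R_e=1$ and are never chosen, so $H$ stays connected.

\section{Results}
\label{sec:results}

We first analyze this procedure. We then turn to replicas with super-nodes of equal size, and finally to what no method can achieve.

\subsection{Renormalization by contraction and deletion}

\begin{theorem}\label{thm:one}
Let $G$ be any connected binary network and put $\tau=4\cdot10^8\,b^2\ln^3N$. The output of the procedure satisfies $\mathbb E\,C'=C$. With probability at least $1/2$, it has at most $N/b$ links and is
\[
\big((\tau/s)^{1/4},\,s\big)\text{-faithful for all }s\ge\tau\text{ simultaneously.}
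\]
\end{theorem}

The proof is in Appendix \ref{app:b}. Nothing is assumed about degrees, dimension or homogeneity. Taking $s=c_i$ in \eqref{eq:eig} gives
\begin{equation}
\left|\frac{c_i'}{c_i}-1\right|\le2\left(\frac{\tau}{c_i}\right)^{1/4}\qquad\text{whenever }c_i\ge\tau .
\end{equation}
So the slower a mode is, the more accurately it is preserved.

The output may contain parallel links. To make it binary, we insert an empty \emph{relay} node in the middle of every link and halve $\zeta$. This leaves $C'$ unchanged and gives a binary network with at most $2N/b$ links and $2N/b+1$ nodes. The super-nodes are connected subsets of $G$, and planar networks remain planar.

A chain has about $N/\sqrt s$ modes slower than $s$. For a subspace of that dimension and $N/b$ links, the theorem of Li and Schild gives an error of order $(b^2\ln^2N/s)^{1/4}$, with arbitrary weights. Theorem \ref{thm:one} reaches the same power of $b^2/s$ with identical links. It does so for all observables and all $s$ with one network.

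The proof uses $a_e$ only through \eqref{eq:small}, at $O(\ln N)$ values of $s$. Testing the resulting inequalities directly in step 3 takes only linear solves, so the procedure can be run in polynomial time.

\subsection{Renormalization into binary replicas}

The coarse-grained networks of \cite{loures} have super-nodes of equal size and no relays, and they are judged by their local statistics. These requirements can be met too, at any fixed accuracy.

Fix an integer $\Delta\ge3$. The \emph{type} of a node $i$ with degree $k_i\le\Delta$ consists of $k_i$, the number of triangles through $i$, and the multiset of values $\min(k_j,\Delta+1)$ over its neighbors $j$. Nodes of higher degree share one further type. The \emph{profile} $\nu(G)$ is the vector of type frequencies, with the average degree as an extra entry. It determines the degree distribution, the joint degree distribution of linked nodes and the degree-dependent clustering, for degrees up to $\Delta$.

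\begin{theorem}\label{thm:two}
For each $\Delta\ge3$ and $0<\varepsilon<1$ there is a constant $K$ with the following property. Let $G$ be a connected binary network with average degree at most $\Delta$, and let $b$ be a divisor of $N$ with $N/b\ge K\ln N$. Then $G$ has a renormalization such that:
\begin{enumerate}
\item[(i)] $G'$ is a binary network on $N/b$ super-nodes, each containing exactly $b$ nodes of $G$;
\item[(ii)] $\|\nu(G')-\nu(G)\|_1\le\varepsilon$;
\item[(iii)] the renormalization is $(\varepsilon,\,Kb^2\ln^2N)$-faithful.
\end{enumerate}
If all degrees of $G$ are at most $\Delta$, then all degrees of $G'$ are at most $\Delta+1$.
\end{theorem}

The proof is in Appendix \ref{app:c}. The choice $b=2^l$ corresponds to $l$ levels of pairing. The nonzero eigenvalues of $C'$ are now $b\zeta/\lambda_i'$, where $\lambda_i'$ are the nonzero eigenvalues of $L'$. By \eqref{eq:eig}, the slow spectra of the two binary networks coincide within the stated error after one rescaling of time. For bounded degrees, (ii) also controls $\langle k^2\rangle$, which normalizes the degree-degree correlation in \cite{loures}. The theorem applies to any bounded-degree network, such as a power grid.

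In the construction, a small fraction of the super-nodes forms a backbone that carries the correlation function. The others form small networks attached to the backbone, and these carry the profile. The same proof works with the profile of any other large network of average degree at most $\Delta$. Hence a coarse graining can fail all three local tests and still preserve the correlation function.

\subsection{Limits for chains and trees}

\begin{proposition}\label{prop}
Consider any renormalization with at most $N/b$ non-empty super-nodes.
\begin{enumerate}
\item[(a)] If $G$ is a chain, $b\ge2$ and the renormalization is $(1/2,s)$-faithful, then $s\ge b^2/\pi^2$.
\item[(b)] If $G$ is a chain, $b\ge8$ and the renormalization is $(\varepsilon,N^2)$-faithful, then $\varepsilon\ge b/(176N)$.
\item[(c)] For each $k\ge10$ there is a tree with $N=4k+2$ nodes such that the following holds for $b\ge40$. Suppose that the super-nodes are connected subsets of the tree, and that $G'$ is formed by joining adjacent super-nodes with single links and then pruning in any way. If the renormalization is $(1/2,s)$-faithful for some $\zeta$, then $s>k/100$.
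\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:d}. By (a), the cutoffs in both theorems are optimal up to logarithmic factors. By (b), the exponent $1/4$ in Theorem \ref{thm:one} cannot be raised above $1/2$. By (c), merging connected sets and pruning links can force a cutoff of order $N$. Some further freedom is needed, such as the parallel links of Theorem \ref{thm:one} or the rewiring of Theorem \ref{thm:two}.

\section{Conclusion}
\label{sec:concl}

We have shown that a binary network can be renormalized into a smaller binary network, with one global coupling, while preserving its correlation function. The reduction can be made asymptotically exact in the infrared. At fixed accuracy, it can also preserve the average degree and the local statistics examined in \cite{loures}. This answers the question raised there, though with a different rule for forming super-nodes.

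The results are asymptotic, and we have not tested them numerically or optimized the constants. The bound \eqref{eq:faith} is informative only for networks that have modes slower than the cutoff. Theorem \ref{thm:two} is an existence statement, its constant is not explicit, and it does not control the degree distribution beyond $\Delta$. It remains open whether the logarithms can be removed and where the best exponent lies between $1/4$ and $1/2$.

\appendix

\section{Detailed calculation of equations \ref{eq:jump}, \ref{eq:entropy} and \ref{eq:small}}
\label{app:a}

For $w$ with zero sum, $w^TL_H^+w=\max_f\,(2w^Tf-f^TL_Hf)$. Contracting $e$ imposes $\chi_e^Tf=0$, which lowers the maximum by $(w^Tg_e)^2/R_e$. Deleting $e$ subtracts $\chi_e\chi_e^T$ from $L_H$. By the Sherman--Morrison formula, this raises the maximum by $(w^Tg_e)^2/(1-R_e)$. Taking $w=P^Tx$ gives \eqref{eq:jump}.

For \eqref{eq:entropy} we use the entropy method for random walks, as in \cite{bdky}; see also \cite{ggns} for electrical flows. Let
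\[
S(t)=-\sum_u\mu_u\sum_zp_t(u,z)\ln p_t(u,z),\qquad 0\le S(t)\le N\ln N .
\]
Since $\zeta D\,\partial_tp_t(\cdot,z)=-L_Hp_t(\cdot,z)$, for $t>0$ we have
\[
\zeta S'(t)=\sum_{e=uv}\sum_z\big(p_t(u,z)-p_t(v,z)\big)\ln\frac{p_t(u,z)}{p_t(v,z)}\ \ge\ 4\sum_ed_e(t)^2 .
\]
Indeed, the sum over $z$ is the sum of two relative entropies, and each is at least $2d_e(t)^2$ by Pinsker's inequality. Integrating over $t$ gives \eqref{eq:entropy}.

For \eqref{eq:small}, note that $P^TP=D$. On functions $f$ with $\sum_v\mu_vf_v=0$, the operator $A$ is invertible and $C_HPf=PA^{-1}f$. Let $\bar g$ be $g_e$ minus its $\mu$-weighted mean, so that $y_e=\sqrt\zeta P\bar g$. Using $\zeta DA=L_H$ and $L_H\bar g=\chi_e$, we obtain
\begin{align*}
y_e^T(C_H+s)^{-1}y_e&=\zeta\,\bar g^TDA(1+sA)^{-1}\bar g=\chi_e^T(1+sA)^{-1}\bar g\\
&=\int_0^\infty\frac{e^{-t/s}}{s}\sum_z\big(p_t(u,z)-p_t(v,z)\big)\bar g(z)\,dt .
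\end{align*}
By the maximum principle, the values of $\bar g$ lie between $\bar g(v)$ and $\bar g(u)=\bar g(v)+R_e$. The sum over $z$ is therefore at most $R_ed_e(t)$. The Cauchy--Schwarz inequality and $\int_0^\infty s^{-2}e^{-2t/s}dt=1/(2s)$ give \eqref{eq:small}.

\section{Proof of Theorem \ref{thm:one}}
\label{app:b}

Each step lowers $m$, so the number of steps is bounded. By \eqref{eq:jump}, the successive matrices $C_H$ form a martingale. Hence $\mathbb E\,C'=C$. Write $M=N/b\ge1$.

\paragraph{Size.} List the nodes of $G$ cyclically as $i_1,\dots,i_N$, in the order in which a depth-first tour of a spanning tree first visits them. Put
\[
T=\sum_k(\delta_{i_k}-\delta_{i_{k+1}})^TC'(\delta_{i_k}-\delta_{i_{k+1}}) .
\]
Effective resistance is at most graph distance, so $\mathbb E\,T\le2N$.

Suppose that the procedure stops with $m>M$. Then $n\ge2$ and $m<4n$. The cyclic list leaves each super-node $v$ at least once. The resistance in $G'$ between $v$ and any other super-node is at least $1/k_v$, where $k_v$ is the degree of $v$. Therefore
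\[
T\ge\zeta\sum_v\frac1{k_v}\ge\frac{\zeta n^2}{2m}>\frac{\zeta M}{32}=8N .
\]
By Markov's inequality, this has probability at most $1/4$.

\paragraph{One scale.} As in \cite{li}, we use the matrix Freedman inequality \cite{tropp}. Let $Y_k$ be a martingale of symmetric matrices of dimension at most $N$, with $Y_0=0$. Suppose that its increments have norm at most $\eta$, and that the sum of their conditional second moments has norm at most $V$. Then
\begin{equation}\label{eq:freedman}
\Pr\Big(\max_k\|Y_k\|\ge\theta\Big)\le2N\exp\Big(-\frac{\theta^2}{2V+2\eta\theta/3}\Big).
\end{equation}

Fix $s$, and put $\Omega=(C+s)^{-1/2}$ and $\eta=\sqrt{2\zeta b\ln N/s}$. We apply \eqref{eq:freedman} to $Y=\Omega(C_H-C)\Omega$, frozen as soon as $\|Y\|>1$. Before it is frozen, $C_H+s\preceq2(C+s)$. For an admissible link, \eqref{eq:small} then shows that $z_e=\Omega y_e$ satisfies
\[
|z_e|^2\le2\,y_e^T(C_H+s)^{-1}y_e\le R_e\sqrt{2a_e/s}\le R_e\,\eta\sqrt{M/m}.
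\]
Since $1-R_e\ge R_e$ and $m>M$, both possible increments have norm at most $\eta$. Given $e$, the second moment of the increment is
\[
\frac{|z_e|^2\,z_ez_e^T}{R_e(1-R_e)}\preceq2\eta\sqrt{M/m}\;z_ez_e^T .
\]
By \eqref{eq:sums}, $\sum_ez_ez_e^T=\Omega C_H\Omega\preceq2I$. We average over at least $m/4$ admissible links, so the conditional second moment is at most $16\eta\sqrt M\,m^{-3/2}I$. The values of $m$ at different steps are distinct integers above $M$, and $\sum_{m>M}m^{-3/2}\le3M^{-1/2}$. We may thus take $V=48\eta$.

For $\theta\le1$, a martingale that stays below $\theta$ is never frozen. So the output is $(\theta,s)$-faithful except with probability at most $2N\exp(-\theta^2/(97\eta))$.

\paragraph{All scales.} Let $s_j=2^j\tau/2$ and $\theta_j=2^{-j/4}$ for $0\le j\le J=\lceil2\log_2N\rceil$. At the scale $s_j$,
\[
\frac{\theta_j^2}{97\eta}=\frac{\sqrt{2\cdot10^8}}{97\sqrt{512}}\,\ln N\ge6\ln N .
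\]
There are at most $2N$ scales. The output is therefore $(\theta_j,s_j)$-faithful for all $j$, except with probability at most $4N^{-4}\le1/4$.

If $s_j\le s\le2s_j$, then $\theta_j\le(\tau/s)^{1/4}$, so \eqref{eq:faith} holds at $s$ with $\varepsilon=(\tau/s)^{1/4}$. To treat $s\ge s_J$, write $R_{ij}$ for the resistances in $G$. We have $\|C\|\le\mathrm{tr}\,C=N^{-1}\sum_{i<j}R_{ij}\le N^2\le s_J$. For $0\le c\le s_J$ the function $s^{-1/4}(c+s)$ increases on $s\ge s_J$, so these scales follow from the bound at $s_J$. The two failure probabilities add up to at most $1/2$. \qed

\section{Proof of Theorem \ref{thm:two}}
\label{app:c}

Put $\alpha=\varepsilon/(8\Delta)$. Constants in $O(\cdot)$ depend only on $\Delta$ and $\varepsilon$. For a network $\Gamma$ and a vector $w$ with zero sum, write $\|w\|_\Gamma=(w^TL_\Gamma^+w)^{1/2}$. If $\Gamma$ is unweighted, this is the least Euclidean norm of a flow with sources $w$.

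We need two known results. The first is a strengthening of the Kadison--Singer theorem due to Kyng, Luh and Song \cite{kls}. Let $\xi_i$ be independent random variables with finite support, let $z_i$ be vectors, and put $\sigma^2=\|\sum_i\mathrm{Var}(\xi_i)(z_iz_i^T)^2\|$. Then some outcome satisfies $\|\sum_i(\xi_i-\mathbb E\xi_i)z_iz_i^T\|\le4\sigma$.

The second is the existence of expanders. There is $c_0>0$ such that every number of nodes admits a connected binary network with degrees at most $3$ and all nonzero Laplacian eigenvalues at least $c_0$. For even sizes this follows from \cite{bollobas} and Cheeger's inequality. For odd sizes one subdivides a link, and for sizes below four one takes a chain.

\paragraph{A small network with the right profile.} We use a compactness argument of Alon \cite[Prop.~19.10]{lovasz}. Consider the connected binary networks with at least $1/\alpha$ nodes and average degree at most $\Delta$. Their profiles form a bounded subset of a finite-dimensional space, so finitely many of them approximate all the others within $\alpha$. The same holds for the subclass with maximum degree at most $\Delta$. For $K$ large, $G$ has at least $1/\alpha$ nodes. Hence there are $n_0=O(1)$ and a connected binary network $F$ with
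\[
1/\alpha\le|F|\le n_0,\qquad\|\nu(F)-\nu(G)\|_1\le\alpha .
\]
Its average degree is at most $\Delta$, and so is its maximum degree if that of $G$ is. We fix
\[
\ell=\Big\lceil\frac2{c_0\alpha^2}\Big\rceil,\quad k_*=\frac{12800\ln N}{\alpha^2},\quad q=\Big\lceil\frac{\ell k_*+n_0}{\alpha}\Big\rceil,\quad B=qb,\quad\kappa=\frac{Bk_*}2 .
\]
Then $B=O(b\ln N)$, and $N\ge2B$ if $K$ is large.

\paragraph{Groups.} We order the nodes as in the proof that the cube of a connected graph is Hamiltonian \cite{sekanina}. Follow a depth-first tour of a spanning tree. List each node of even depth at its first visit and each node of odd depth at its last visit. A visit to an odd node that is not its last is followed by a first visit to an even node. Consecutive entries are therefore at most three steps apart. The tour uses each tree link twice, so $\sum_k(f_{i_k}-f_{i_{k+1}})^2\le6f^TLf$ for every $f$.

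Cut the list into consecutive groups whose sizes are multiples of $b$ between $B$ and $2B$. Choose a representative $h_u$ in each group $u$, and write $h(i)$ for the representative of the group of $i$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:poinc}
\sum_i(f_i-f_{h(i)})^2\le24B^2f^TLf .
\end{equation}
Let $\Lambda$ be the diagonal matrix with $1/B$ at the representatives and $0$ elsewhere. Then
\begin{equation}\label{eq:gap}
|f|^2\le48B^2f^TLf+4B\sum_uf_{h_u}^2\le48B^2f^T(L+\Lambda)f .
\end{equation}

\paragraph{An effective weighted network.} Attach a new terminal to each $h_u$ through a resistance $B$, and eliminate all nodes of $G$ (Kron reduction). The result is a connected weighted network on the groups. Its Laplacian $W$ and its weights $w_{uv}$ satisfy
\[
w_{uv}=B^{-2}\big[(L+\Lambda)^{-1}\big]_{h_uh_v}\ge0,\qquad W_{uu}\le1/B .
\]
For $x\in X$, let $y_u$ be the sum of $x$ over the group $u$, and let $\hat x=\sum_uy_u\delta_{h_u}$. Kron reduction preserves flow energies, so
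\begin{equation}\label{eq:kron}
\|y\|_W^2=\|\hat x\|_G^2+B|y|^2 .
\end{equation}
We have $|y|^2\le2B|x|^2$. By \eqref{eq:poinc}, $|(x-\hat x)^Tf|\le5B|x|(f^TLf)^{1/2}$ for all $f$, that is, $\|x-\hat x\|_G\le5B|x|$. Hence
\begin{equation}\label{eq:WG}
\big|\,\|y\|_W-\|x\|_G\big|\le7B|x| .
\end{equation}

Let $R_{uv}$ be the resistance in $G$ between $h_u$ and $h_v$. By \eqref{eq:kron}, the resistance between $u$ and $v$ in $W$ is $R_{uv}+2B$. We claim that
\begin{equation}\label{eq:decay}
w_{uv}\le96\,e^{-R_{uv}/(10B)} .
\end{equation}
We use exponential weights, following Combes and Thomas \cite{combes}. Let $g$ be the potential of the unit current in $G$, with $g_{h_u}=0$ and $g_{h_v}=R_{uv}$. At most one unit of current enters or leaves any node. Thus $|g_i-g_j|\le1$ on links, and $\sum_{j\sim i}(g_i-g_j)^2\le2$ at every node $i$.

Put $\beta=1/(10B)$, $\psi=(L+\Lambda)^{-1}\delta_{h_u}\ge0$ and $\varphi_i=e^{\beta g_i}\psi_i$. Expanding the quadratic form link by link gives
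\begin{align*}
\varphi^T(L+\Lambda)\varphi&=(e^{2\beta g}\psi)^T(L+\Lambda)\psi+\sum_{\text{links }ij}4\varphi_i\varphi_j\sinh^2\frac{\beta(g_i-g_j)}2\\
&\le\varphi_{h_u}+1.01\,\beta^2|\varphi|^2\ \le\ |\varphi|+\frac{|\varphi|^2}{96B^2}.
\end{align*}
Here we used $4\sinh^2(t/2)\le1.01\,t^2$ for $|t|\le0.1$, and $2\varphi_i\varphi_j\le\varphi_i^2+\varphi_j^2$. Comparing with \eqref{eq:gap}, we get $|\varphi|\le96B^2$. Since $w_{uv}=B^{-2}e^{-\beta R_{uv}}\varphi_{h_v}$, this proves \eqref{eq:decay}.

\paragraph{Rounding the weights.} Let $\xi_{uv}$ be independent, with values $\lfloor\kappa w_{uv}\rfloor$ or $\lceil\kappa w_{uv}\rceil$ and mean $\kappa w_{uv}$. Then $\mathrm{Var}(\xi_{uv})\le\kappa w_{uv}$. Put $z_{uv}=(\kappa W)^{+/2}(\delta_u-\delta_v)$. On vectors with zero sum,
\[
\sum_{u<v}\kappa w_{uv}z_{uv}z_{uv}^T=I,\qquad|z_{uv}|^2=\frac{R_{uv}+2B}{\kappa}.
\]
The pairs with $R_{uv}\le50B\ln N$ together contribute at most $53B\ln N/\kappa$ to $\sigma^2$. By \eqref{eq:decay}, each of the other pairs contributes at most $96N^{-5}(3N)^2/\kappa$, and there are at most $N^2/2$ of them. Thus $\sigma^2\le400B\ln N/\kappa=\alpha^2/16$.

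By the theorem of Kyng, Luh and Song, there is a network $H$ on the groups, with $\xi_{uv}$ parallel links between $u$ and $v$, such that
\begin{equation}\label{eq:HW}
(1-\alpha)W\preceq L_H/\kappa\preceq(1+\alpha)W .
\end{equation}
In particular $H$ is connected, and its degrees are at most $2\kappa/B=k_*$.

\paragraph{The replica.} A group $u$ of size $q_ub$ receives $q_u\ge q$ nodes of $G'$. They are used as follows.
\begin{enumerate}
\item Each link $uv$ of $H$ becomes a \emph{wire}, a chain of $\ell$ links. The wire joins a new node of $u$ to a new node of $v$; we call these nodes \emph{ports}. All its interior nodes are given to one of the two groups. This uses at most $\ell k_*$ nodes of each group.
\item The remaining nodes form as many units as possible. A unit is a copy of $F$ joined by one link to a port of its own. The at most $n_0$ nodes left over become additional ports.
\item The ports of each group are connected by an expander.
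\end{enumerate}
Distribute the original nodes of each group arbitrarily, $b$ to each of its nodes in $G'$, and set $\zeta=\kappa/\ell$. The network $G'$ is connected and binary, which gives (i). Ports have degree at most $4$, and one node of each copy of $F$ gains a link. This gives the statement on maximum degrees.

In the group $u$, at most $\ell k_*+n_0+q_u/|F|\le2\alpha q_u$ nodes lie outside the copies of $F$. Attaching a copy changes the types of at most $\Delta+1$ of its nodes. The type frequencies of $G'$ and $F$ therefore differ by at most $2(\Delta+3)\alpha$ in total. Their average degrees differ by at most $\alpha+2(\Delta+1)\alpha$. Hence $\|\nu(G')-\nu(G)\|_1\le(4\Delta+10)\alpha\le\varepsilon$, which is (ii).

\paragraph{The correlation function.} Let $y'=P^Tx$, so that $|y'|\le\sqrt b\,|x|$. Each copy of $F$ and each wire interior is connected, has at most $n_1=\max(\ell,n_0)$ nodes, and is adjacent to its own port in the same group. Move its sources to that port along a spanning tree. Altogether this takes a flow of norm at most $n_1|y'|$. It produces a vector $y''$ supported on the ports, with group sums $y_u$ and $|y''|\le\sqrt{n_1+1}\,|y'|$. Thus
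\[
\big|\,\|y'\|_{G'}-\|y''\|_{G'}\big|\le n_1|y'| .
\]

A flow with sources $y''$ is constant along each wire, and these values form a flow on $H$ with sources $y$. So $\|y''\|_{G'}\ge\sqrt\ell\,\|y\|_H$. Conversely, send the optimal flow of $H$ along the wires. The sources that remain at the ports sum to zero in each group, and their norm is at most $|y''|+\sqrt2\,\|y\|_H$. Routing them through the expanders gives
\[
\|y''\|_{G'}\le\sqrt\ell\,\|y\|_H+c_0^{-1/2}\big(|y''|+\sqrt2\,\|y\|_H\big)\le(1+\alpha)\sqrt\ell\,\|y\|_H+c_0^{-1/2}|y''| .
\]

Put $\gamma=\|x\|_G$ and $\gamma'=\sqrt\zeta\,\|y'\|_{G'}$, so that $\gamma^2=x^TCx$ and $\gamma'^2=x^TC'x$. We have $\zeta\ell=\kappa$ and $\zeta b=O(b^2\ln^2N)$. Combining the bounds on $\|y'\|_{G'}$ and $\|y''\|_{G'}$ with \eqref{eq:WG} and \eqref{eq:HW} yields
\[
|\gamma'-\gamma|\le3\alpha\gamma+\omega,\qquad\omega=O(b\ln N)\,|x| .
\]
Therefore
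\[
|\gamma'^2-\gamma^2|\le(3\alpha\gamma+\omega)(3\gamma+\omega)\le10\alpha\gamma^2+(1+4/\alpha)\,\omega^2 .
\]
Since $10\alpha\le\varepsilon$, this is (iii) for $K$ large. \qed

\section{Proof of Proposition \ref{prop}}
\label{app:d}

The nonzero Laplacian eigenvalues of the chain are $4\sin^2(\pi i/2N)$, so $c_i\ge N^2/(\pi i)^2$. Let $n\le N/b$ be the number of non-empty super-nodes.

\paragraph{(a)} The image of $X$ under $P^T$ has dimension $n-1$. The span of the $n$ slowest modes therefore contains a unit vector $x$ with $C'x=0$. Then \eqref{eq:faith} with $\varepsilon=1/2$ gives $s\ge x^TCx\ge c_n\ge b^2/\pi^2$.

\paragraph{(b)} Let $f_i=\sqrt{2/N}\cos(\pi(i-\frac12)/N)$ be the slowest mode. Obtain $x$ from $f$ by subtracting the mean of $f$ on each super-node. Then $C'x=0$ and $f^TCx=c_1|x|^2$. Condition \eqref{eq:faith} bounds the norm of $(C+s)^{-1/2}(C'-C)(C+s)^{-1/2}$ by $\varepsilon$. With $s=N^2$, this gives $c_1|x|^2\le\varepsilon(c_1+N^2)|x|$, so $|x|\le(1+\pi^2)\varepsilon$.

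There are at least $N/4$ nodes with $N/4\le i\le3N/4$, and on them consecutive values of $f$ decrease by at least $2N^{-3/2}$. A super-node containing $k$ of these nodes contributes at least $N^{-3}(k^3-k)/3$ to $|x|^2$. By convexity,
\[
|x|^2\ge\frac1{3N^3}\cdot\frac N4\Big(\frac{b^2}{16}-1\Big)\ge\frac{b^2}{256N^2}.
\]
The two bounds on $|x|$ prove (b).

\paragraph{(c)} Take two linked hubs, each with $k$ leaves, and attach a chain of $2k$ nodes to one hub. Merging connected sets gives a tree, so no link can be pruned without disconnecting $G'$. Flows on a tree are unique. Hence $x^TC'x$ is $\zeta$ times the sum of the squared currents of $G$ over the links that are not contracted. Suppose that $s\le k/100$.

First let $x$ be $+1$ on the first half of the chain and $-1$ on the second half. Then $x^TCx\ge2k^3/3$, so \eqref{eq:faith} gives $x^TC'x\ge k^3/4$. Fewer than $5k/b$ links remain, each with current at most $k$. Therefore $\zeta\ge b/20\ge2$.

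Next let $x$ be $+1$ on the leaves of one hub and $-1$ on those of the other. Then $x^TCx=k^2+2k$, and \eqref{eq:faith} gives $k^2/3\le x^TC'x<2k^2$. The link between the hubs carries current $k$, so it must have been contracted. The only other currents are the unit currents on the $2k$ leaf links. Thus one of these links remains, and $\zeta\ge k/6$.

Finally let $x$ be $+1$ and $-1$ at the two ends of that link. Then \eqref{eq:faith} gives $\zeta\le3/2+s\le3/2+k/100$. For $k\ge10$ this contradicts $\zeta\ge k/6$. \qed

\end{document}
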